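\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\emp}[1]{\emph{\textbf{#1}}}
\newcommand{\myparagraph}[1]{\medskip\noindent\emp{#1}\ }
\newcommand{\Ot}{\tilde{O}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\Hay}{\mathsf{Hay}}
\newcommand{\Lock}{\mathsf{Lock}}

\title{Convex Dynamic Programming with Nearly Linear Work\\ and Polylogarithmic Span}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The convex least weight subsequence (LWS) problem is the basic dynamic program with decision
monotonicity. It takes linear time sequentially. Known parallel algorithms either do
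polynomially more work, or have span proportional to the length $k$ of the optimal subsequence,
which can be polynomial in the input size $n$.

We give a deterministic algorithm with $\Ot(n\log W)$ work and $\Ot(\log W)$ span for integer
costs of magnitude at most $W$. The same framework constructs optimal alphabetic trees in
$\Ot(n)$ work and polylogarithmic span for arbitrary nonnegative real weights, which settles a
problem posed by Larmore, Przytycka, and Rytter in 1993. We also show that the dependence on $W$
cannot be removed from the first result. When the costs are given by an oracle, nearly linear
work forces span $2^{\Omega((\log n/\log\log n)^{1/3})}$, and the exponent of $\log W$ in our
span is optimal. For the generalized LWS recurrence, span $\Omega(k)$ is necessary.
\end{abstract}

\section{Introduction}

The \emp{least weight subsequence (LWS)} problem of Hirschberg and Larmore~\cite{HL87} is one of
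the basic recurrences of dynamic programming (DP). It is used in line breaking, one-dimensional
clustering, and the construction of optimal trees. The goal of this paper is to solve its convex
case in \emp{nearly linear work} and \emp{polylogarithmic span}, and to determine when this is
possible.

Given a cost function $w$, LWS computes $D[0]=0$ and
\begin{equation}\label{eq:lws}
D[i]=\min_{0\le j<i}\{D[j]+w(j,i)\}\qquad(1\le i\le n).
\end{equation}
We call $i$ a \emp{state}, $j$ a \emp{decision} at $i$, and a minimizing $j$ a \emp{best
decision}. Equivalently, $D[i]$ is the distance from $0$ to $i$ in the DAG with an edge $j\to i$
of length $w(j,i)$ for all $j<i$. The cost is \emp{convex}\footnote{We follow the terminology
of~\cite{DGS24}. Much of the older literature calls this case concave.} if
\begin{equation}\label{eq:convex}
w(a,c)+w(b,d)\le w(a,d)+w(b,c)\qquad\text{for all }a<b<c<d.
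\end{equation}

Convex LWS takes $O(n)$ time sequentially~\cite{Wil88}, but it has been hard to parallelize. The
classic algorithms have $O(n^2\log n)$ work and $O(\log^2n)$ span~\cite{AALM90}, or
$O(n^{1.5}\log n)$ work and $O(\sqrt n\log n)$ span~\cite{LP95}. The Cordon Algorithm of Ding,
Gu, and Sun~\cite{DGS24} has $O(n\log n)$ work and $O(k\log^2n)$ span, where $k$ is the length of
the longest chain of best decisions. It also handles \emp{generalized LWS (GLWS)}, in which
$D[j]$ on the right of~\eqref{eq:lws} is replaced by $f(D[j],j)$ for a given function $f$.
However, $k$ can be as large as $n$.

The same gap appears for the \emp{optimal alphabetic tree (OAT)} problem. Larmore, Przytycka, and
Rytter~\cite{LPR93} reduced OAT to convex LWS, and asked whether it can be solved in $\Ot(n)$
work and polylogarithmic span. Ding et al.\ obtained $O(n\log^2n)$ work and $O(h\log^3n)$ span
for a tree of height $h$. This answers the question for positive integer weights up to
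$n^{\polylog(n)}$, but for general weights $h$ can be $n-1$.

In this paper, we remove the dependence on $k$ and $h$. For convex LWS with integer costs of
magnitude at most $W$, we achieve $\Ot(n\log W)$ work and $\Ot(\log W)$ span
(Theorem~\ref{thm:main}). For OAT, we achieve $\Ot(n)$ work and polylogarithmic span with no
assumption on the weights (Theorem~\ref{thm:oat}). It is natural to hope for the latter bounds
for every convex cost function. We prove that this is impossible for algorithms that, like ours
and those above, access $w$ only by evaluating it. With nearly linear work, the span must be
$2^{\Omega((\log n/\log\log n)^{1/3})}$ when $W$ is unrestricted, and it cannot be
$\Ot(\log^{1-\varepsilon}W)$ for any $\varepsilon>0$ (Corollary~\ref{cor:lb}). A simple argument
also shows that GLWS needs span $\Omega(k)$ (Theorem~\ref{thm:glws}), so our restriction to LWS
is necessary.

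The challenge is that shortening a chain of decisions requires multiplying cost matrices, and
these matrices have quadratic size. Our key ideas are as follows. First, a Monge matrix is
determined by its first row, its first column, and its \emph{core} (the $2\times2$ blocks on which
the Monge inequality is strict). We show that the core of a product of \emph{any number} of Monge
matrices exceeds the total size of the factors in this representation by at most a logarithmic
factor. This gives an exact parallel algorithm for instances with a sparse core. Second, we reduce
to such instances: by scaling for integer costs, and by locating every best decision up to an
additive constant for OAT.

\myparagraph{Related Work.}
For concave costs, LWS was already known to have a nearly work-efficient algorithm with
polylogarithmic span~\cite{LC93}. Huffman trees have been studied extensively in parallel
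(e.g.,~\cite{AKLMT89,LP95,MLP99,BKN07,SS26}). To our knowledge, the exact algorithms with nearly
linear work, including the recent one by Seddighin and Seddighin~\cite{SS26}, have span that
grows with the tree height or the magnitude of the weights.

Core-sparse Monge multiplication was developed by Tiskin~\cite{Tis15}, Russo~\cite{Rus12}, and
Gawrychowski, Gorbachev, and Kociumaka~\cite{GGK25}, and the unit-Monge case was parallelized
in~\cite{CHS23}. Gawrychowski et al.\ proved that the core of a product of two matrices is at most
twice the sum of their cores. Applied along a balanced tree, this loses a factor of $k$ for $k$
matrices, which our Lemma~\ref{lem:product} avoids. Our proof splits the inner index as their
algorithm does, and stores one threshold per node in the manner of Overmars and van
Leeuwen~\cite{OvL81}. Gorbachev~\cite{Gor26} recently showed how to approximate nonnegative Monge
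matrices by ones with a sparse core, and our Lemma~\ref{lem:round} is a constant-factor variant of
that result. Obtaining exact distances from approximate ones by scaling is a standard
technique~\cite{Gab85}, which Klein and Subramanian~\cite{KS93} used for planar graphs. For planar
layered graphs, exact parallel algorithms appear in~\cite{STV95,ACD03}. These algorithms read all
edges of the graph, which we cannot afford.

\section{Model and Framework}\label{sec:framework}

We use the work-span model with binary forking~\cite{BFGS20}. An evaluation of $w$ and an
arithmetic operation each cost $O(1)$. On integer inputs of magnitude at most $W\ge2$, all our
numbers have $O(\log(nW))$ bits. On real inputs we only add, subtract, and compare. The notation
$\Ot(\cdot)$ hides a fixed power of $\log n$ and never hides $W$. All our algorithms are
deterministic. We freely use sorting, prefix sums, and pointer jumping, which take $\Ot(s)$ work
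and $\Ot(1)$ span on $s$ items.

\subsection{Basic Concepts in Monge Matrices}

The \emp{slopes} of a matrix $A$ are the functions $\partial_jA(i)=A(i,j+1)-A(i,j)$. The matrix
is \emp{Monge} if every $\partial_jA$ is nonincreasing. The \emp{density} at $(i,j)$ is
$\partial_jA(i)-\partial_jA(i+1)$. The \emp{core} is the set of positions with nonzero density,
and $\delta(A)$ is its size. For $i\le i'$ and $j\le j'$,
\begin{equation}\label{eq:mass}
A(i,j')+A(i',j)-A(i,j)-A(i',j')=\text{total density in }[i,i')\times[j,j').
\end{equation}
Adding a constant to a row or a column changes no density. We write $A\otimes B$ for the
$(\min,+)$ product. A matrix is \emp{accessible} if any entry can be evaluated in $\Ot(1)$ time.

\begin{fact}[\cite{Yao82,AALM90}]\label{fact:monge}
The product of two Monge matrices is Monge. In a Monge matrix, the row of the topmost minimum of
column $j$ is nondecreasing in $j$. The topmost column minima (or leftmost row minima) of an
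accessible $p\times q$ Monge matrix can be found in $\Ot(p+q)$ work and $\Ot(1)$ span.
\end{fact}

A \emp{table} for $A$ stores its first row, its first column, and a range tree for sums over its
core~\cite{Rus12,GGK25}. The range tree is built by sorting and prefix sums. By~\eqref{eq:mass}, a
table returns any entry in $O(\log^2n)$ time, however $A$ was originally given.

\begin{lemma}\label{lem:table}
A table for a $p\times q$ Monge matrix $A$ can be built in $\Ot(p+q+\delta(A))$ work and $\Ot(1)$
span if either (a) $A$ is accessible, or (b) we are given each slope as a step function, together
with one entry in each row.
\end{lemma}
\begin{proof}
(a) For each $i$ in parallel, recursively bisect the range of columns. Discard a range as soon
as~\eqref{eq:mass} shows that it has zero total density between rows $i$ and $i+1$. Densities are
nonnegative, so exactly the ranges containing a core element survive. This lists the core with
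$\Ot(p+\delta(A))$ evaluations.
(b) The steps are the core. Prefix sums give all $A(1,j)-A(1,1)$, and then~\eqref{eq:mass} gives
any $A(i,j)-A(i,1)$. The given entries now determine the first column.
\end{proof}

\subsection{Our Framework: Layered Graphs with Sparse Cores}

A \emp{layered Monge graph} has ordered vertex sets $V_0,\dots,V_k$, where $V_0$ contains only the
source. The edge lengths from $V_{t-1}$ to $V_t$ form a Monge matrix $M_t$. We write
$N=\sum_t|V_t|$, and in our algorithms $N=O(n)$. The next lemma is the heart of the framework. Its
essential feature is that $\delta(B)$ has coefficient one.

\begin{lemma}\label{lem:product}
Let $A$ and $B$ be Monge matrices of sizes $p\times q$ and $q\times r$. Then
\[
\delta(A\otimes B)\le\delta(B)+\delta(A)\lceil\log_2q\rceil+q.
\]
Given tables for $A$ and $B$, a table for $A\otimes B$ can be built in
$\Ot(p+q+r+\delta(A)+\delta(B))$ work and $\Ot(1)$ span.
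\end{lemma}
\begin{proof}
Build a balanced binary tree on the inner indices $1,\dots,q$. For a node $u$ with index interval
$I_u$, let $C_u(i,j)=\min_{m\in I_u}\{A(i,m)+B(m,j)\}$. The root gives $C=A\otimes B$.

For each node $u$, cut the rows between $i$ and $i+1$ whenever the core of $A$ contains some
$(i,m)$ with $m,m+1\in I_u$. Call the resulting intervals of rows the \emph{classes} of $u$. Two
rows of $A$ in the same class differ by a constant on $I_u$. Hence the corresponding rows of $C_u$
differ by this constant and have the same minimizing indices $m$. A core element causes a cut in
at most $\lceil\log_2q\rceil$ nodes. Thus the internal nodes have at most
$\delta(A)\lceil\log_2q\rceil+q$ classes in total.

Fix an internal node $u$ and a row $i$. By Fact~\ref{fact:monge}, the smallest minimizing
$m\in I_u$ is nondecreasing in $j$. So there is a \emph{threshold} $h$ such that this $m$ lies in
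the left child exactly when $j\le h$, and $h$ depends only on the class of $i$. Given the
thresholds, we can evaluate $C_u(i,j)$ by walking down from $u$ to a leaf $m$ and returning
$A(i,m)+B(m,j)$.

We first bound the core. For a fixed $j$, the number of core elements $(i,j)$ of $C$ is one less
than the number of distinct values of $\partial_jC$. Compare the walks from the root for $(i,j)$
and $(i,j+1)$. If they end in the same leaf $m$, then $\partial_jC(i)=\partial_jB(m)$ is one of
the values of $\partial_jB$. Otherwise they part at a node $u$ where the class of $i$ has
threshold exactly $j$. In this case $\partial_jC(i)=\partial_jC_u(i)$, which depends only on $u$
and the class. A class has only one threshold, so it contributes at most one such value over all
$j$. Summing over $j$ shows that $\delta(C)$ is at most $\delta(B)$ plus the number of classes.

For the algorithm, we compute the thresholds bottom-up, one level at a time. For each class in
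parallel, we take one of its rows and binary search over $j$, comparing the values of the two
children. A walk takes $O(\log^2n)$ time, since it locates the class by binary search at each node
and then reads one entry of each of $A$ and $B$. At the end $C$ is accessible, and
Lemma~\ref{lem:table}(a) builds its table.
\end{proof}

\begin{theorem}\label{thm:layered}
In a layered Monge graph with accessible real matrices, all distances from the source can be
computed in $\Ot(N+\sum_t\delta(M_t))$ work and $\Ot(1)$ span.
\end{theorem}
\begin{proof}
Let $M_{(l,r]}=M_{l+1}\otimes\dots\otimes M_r$. Applying Lemma~\ref{lem:product} with $A=M_t$ and
$B=M_{(t,r]}$ for $t=r-1,\dots,l+1$ gives
\begin{equation}\label{eq:manyfold}
\delta(M_{(l,r]})\le\sum_{l<t\le r}\bigl(\delta(M_t)\lceil\log_2N\rceil+|V_t|\bigr).
\end{equation}
Halve the interval $(0,k]$ recursively, and build tables for all resulting products bottom-up by
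Lemmas~\ref{lem:table} and~\ref{lem:product}. The intervals on one level are disjoint, so
by~\eqref{eq:manyfold} each level takes $\Ot(N+\sum_t\delta(M_t))$ work and $\Ot(1)$ span.

We then compute the distance vectors $d_t$ of the layers top-down. We have $d_0=0$ and
$d_k=d_0\otimes M_{(0,k]}$. When $(l,r]$ is split at $m$, we compute $d_m=d_l\otimes M_{(l,m]}$ by
Fact~\ref{fact:monge}. Each level takes $\Ot(N)$ work.
\end{proof}

\section{Parallel Convex LWS}\label{sec:lws}

We now apply the framework to convex LWS. Two obstacles remain: the DAG is not layered, and the
core of $w$ may have quadratic size. We address them in this order.

\subsection{Finding the Layers}

Let $\dist(l,x)$ denote the distance from $l$ to $x$ in the DAG. As in~\cite{DGS24}, best
decisions divide the states into consecutive ranges. We use the fact that a single shortest path
determines these ranges.

Let $P=(p_0,\dots,p_k)$ be a shortest path from $l=p_0$ to $r=p_k$. Define a layered graph $L(P)$
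with $V_0=\{p_0\}$ and $V_t=[p_{t-1},p_t]$ for $t\ge1$. An edge $y\to x$ with $y<x$ has length
$w(y,x)$. Consecutive layers share one state, which gives one loop $y\to y$ in each matrix. The
loop has length $0$ in $M_1$. In $M_t$ for $t\ge2$, it has length
\[
\max\{0,\ w(y-1,y)+w(y,y+1)-w(y-1,y+1)\},\qquad\text{where }y=p_{t-1}.
\]
The loop is the bottom-left entry of $M_t$. It lies in only one adjacent $2\times2$ block, whose
density is nonnegative by our choice. Hence $L(P)$ is a layered Monge graph, with at most
$2(r-l)+1$ vertices.

\begin{lemma}\label{lem:layers}
The distance to $x\in V_t$ in $L(P)$ is $\dist(l,x)$.
\end{lemma}
\begin{proof}
Write $d=\dist(l,\cdot)$. Loops are nonnegative, so no distance in $L(P)$ is smaller than the
value of $d$. For the converse, by induction on $t$ it suffices to show that each
$x\in V_t\setminus\{l\}$ has a best decision in $V_{t-1}$, where $l$ is the source. This is clear
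for states of $P$. Let $p_{t-1}<x<p_t$, and let $y$ be a best decision at $x$.

If $y>p_{t-1}$, apply~\eqref{eq:convex} to $p_{t-1}<y<x<p_t$ and add $d(p_{t-1})+d(y)$ to both
sides:
\[
\bigl(d(p_{t-1})+w(p_{t-1},x)\bigr)+\bigl(d(y)+w(y,p_t)\bigr)\le d(p_t)+d(x).
\]
The second term is at least $d(p_t)$, so $p_{t-1}$ is also a best decision at $x$. If $t\ge2$ and
$y<p_{t-2}$, the same argument applied to $y<p_{t-2}<p_{t-1}<x$ shows that $p_{t-2}$ is a best
decision at $x$.
\end{proof}

Of course, $P$ is not known in advance. Alg.~\ref{alg:lws} finds it by divide-and-conquer. In
\textsf{Distances}, each $x\in(p_{t-1},p_t]$ obtains a best decision from the column minima of
$M_t$ after the distances are added to its rows. In \textsf{Path}, every path from $l$ to $r$ has
exactly one edge from $[l,m]$ to $[m+1,r]$, and the best such edge is the minimum entry of a Monge
matrix. Reversing the order of the states preserves~\eqref{eq:convex}.

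\begin{algorithm}[t]
\caption{Parallel Convex LWS}\label{alg:lws}
\DontPrintSemicolon
\SetKwProg{Fn}{Function}{}{}
\Return \textsf{Distances}(\textsf{Path}$(0,n)$)\;
\Fn{\textup{\textsf{Distances}}$(P)$}{
  Compute all distances in $L(P)$, and a best decision for each state\;
}
\Fn{\textup{\textsf{Path}}$(l,r)$}{
  \lIf{$l=r$}{\Return $(l)$}
  $m\gets\lfloor(l+r)/2\rfloor$\;
  In parallel: $P_1\gets\textsf{Path}(l,m)$ and $P_2\gets\textsf{Path}(m+1,r)$\;
  Get $\dist(l,u)$ for all $u\in[l,m]$ by \textsf{Distances}$(P_1)$\;
  Get $\dist(v,r)$ for all $v\in[m+1,r]$ by \textsf{Distances} on the reversal of $P_2$\;
  Find $u\le m<v$ minimizing $\dist(l,u)+w(u,v)+\dist(v,r)$\;
  \Return the path through $u\to v$, traced by pointer jumping on the best decisions\;
}
\end{algorithm}

\subsection{Sparsifying the Core by Scaling}

We next solve a layered Monge graph with integer lengths and arbitrary cores. The idea is to round
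the slopes to a few values, solve the rounded graph exactly, and use the result to reduce the
remaining error. Rounding is monotone, so it preserves the Monge property. It also has a small
relative error, provided that the slopes summed to form an entry all have the same sign.

\begin{lemma}\label{lem:round}
Let $R$ be an accessible $p\times q$ Monge matrix with nonnegative integer entries, and let
$\Delta,N\ge1$ be integers. In $\Ot(p+q)$ work and $\Ot(1)$ span, we can build a table for an
integer Monge matrix $R'$ with $\delta(R')=O(q\log(2N))$ and
\[
\tfrac12\min\{R(i,j),\Delta\}-\frac{q\Delta}{4N}\le R'(i,j)\le R(i,j)\qquad\text{for all }i,j.
\]
\end{lemma}
\begin{proof}
Let $v(j)\ge0$ be the minimum of column $j$, attained first in row $\rho(j)$. Put
$C(i,j)=R(i,j)-v(j)$ and $g_j=\partial_jC$. Since $C\ge0$ and $C(\rho(j),j)=0$, we have
$g_j(\rho(j))\ge0\ge g_j(\rho(j+1))$. Thus $g_j(i)\le0$ if $\rho(j+1)\le i$, and $g_j(i)\ge0$ if
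$\rho(j)\ge i$. Fix $i$. As $\rho$ is nondecreasing, the first condition holds for a prefix of the
indices $j$, the second holds for a suffix, and at most one $j$ satisfies neither. So every row of
$C$ is nonincreasing and then nondecreasing. If $z(i)$ is the position of a minimum of row $i$,
then
\begin{equation}\label{eq:unimodal}
R(i,j)=v(j)+C(i,z(i))+\sum_y|g_y(i)|,
\end{equation}
where $\min\{j,z(i)\}\le y<\max\{j,z(i)\}$. All terms are nonnegative.

Let $\eta=\lceil\Delta/(4N)\rceil$ and $K=\lceil\log_2(4N)\rceil$. For an integer $x\ge0$, let
$\langle x\rangle$ be the largest element of $\{0,\eta,2\eta,4\eta,\dots,2^K\eta\}$ that is at
most $x$, and let $\langle-x\rangle=-\langle x\rangle$. Since $\eta-1<\Delta/(4N)$ and
$2^K\eta\ge\Delta$,
\[
\tfrac12\min\{x,\Delta\}-\Delta/(4N)\le\langle x\rangle\le x\qquad(x\ge0).
\]
Define $R'$ by replacing $|g_y(i)|$ with $\langle|g_y(i)|\rangle$ in~\eqref{eq:unimodal}. The
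claimed inequalities follow because $x\mapsto\min\{x,\Delta\}$ is subadditive on nonnegative
numbers. Moreover,
\[
\partial_jR'(i)=v(j+1)-v(j)+\langle g_j(i)\rangle,
\]
which is nonincreasing in $i$ and takes at most $2K+3$ values. We find $v$ and $z$ by
Fact~\ref{fact:monge}, and the steps of each slope by binary search. Since
$R'(i,z(i))=R(i,z(i))$, Lemma~\ref{lem:table}(b) builds the table.
\end{proof}

\begin{lemma}\label{lem:scaling}
In a layered Monge graph with accessible integer matrices whose entries have magnitude at most
$W$, all distances can be computed in $\Ot(N\log W)$ work and $\Ot(\log W)$ span.
\end{lemma}
\begin{proof}
Let $d$ be the distance from the source. We maintain an integer $\Delta$ and an integer potential
$\pi$ that is zero at the source. The invariant is that all reduced lengths
$R_t(i,j)=\pi(i)+M_t(i,j)-\pi(j)$ are nonnegative, and all reduced distances $e=d-\pi$ are at most
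$\Delta$. Note that $e\ge0$ and that each $R_t$ is Monge. Initially $\pi=-tW$ on $V_t$ and
$\Delta=2NW$.

In each round, we apply Lemma~\ref{lem:round} to every $R_t$, and compute the distances $e'$ of
the rounded graph by Theorem~\ref{thm:layered}. This takes $\Ot(N)$ work and $\Ot(1)$ span. We then
replace $\pi$ by $\pi+e'$. The reduced lengths stay nonnegative, since
$e'(j)\le e'(i)+R'_t(i,j)\le e'(i)+R_t(i,j)$. Every path to a vertex $x$ has reduced length at
least $e(x)$, and $e(x)\le\Delta$. Summing the lower bound of Lemma~\ref{lem:round} along the path
therefore gives $e'(x)\ge e(x)/2-\Delta/4$. Hence $e-e'\le3\Delta/4$, and we can replace $\Delta$
by $\lfloor3\Delta/4\rfloor$. After $O(\log(NW))$ rounds, $\Delta=0$ and $\pi=d$.
\end{proof}

\subsection{Theoretical Analysis}

We now state our main results for convex LWS. Let $\delta(w)$ be the number of pairs $(j,i)$ with
$j+1<i<n$ for which~\eqref{eq:convex} is strict on $j<j+1<i<i+1$.

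\begin{theorem}\label{thm:main}
Convex LWS with integer costs of magnitude at most $W$ can be solved in $\Ot(n\log W)$ work and
$\Ot(\log W)$ span. The algorithm returns $D[i]$ and a best decision for every state $i$.
\end{theorem}

\begin{theorem}\label{thm:sparse}
Convex LWS with accessible real costs can be solved in $\Ot(n+\delta(w))$ work and $\Ot(1)$ span.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sparse}]
Alg.~\ref{alg:lws} is correct by Lemma~\ref{lem:layers}. It has $O(\log n)$ levels of recursion,
and the calls on one level use disjoint intervals of states. Their layered graphs have $O(n)$
vertices in total, and all other steps on the level take $\Ot(n)$ work and $\Ot(1)$ span.

For Theorem~\ref{thm:main}, all lengths have magnitude at most $3W$, and we use
Lemma~\ref{lem:scaling}. For Theorem~\ref{thm:sparse}, the adjacent $2\times2$ blocks of the
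layered graphs on one level are distinct blocks of $w$, except for those containing a loop. So
their cores have total size $\delta(w)+O(n)$, and we use Theorem~\ref{thm:layered}.
\end{proof}

For $W\le2^{\polylog(n)}$, Theorem~\ref{thm:main} gives nearly linear work and polylogarithmic
span for every value of $k$. Running the Cordon Algorithm for $\log W$ rounds first gives span
$\Ot(\min\{k,\log W\})$. The theorem also covers GLWS with $f(D[j],j)=D[j]+g(j)$ for an integer
function $g$, since $g$ can be absorbed into $w$.

\section{Parallel Optimal Alphabetic Trees (OAT)}\label{sec:oat}

Given nonnegative weights $a_1,\dots,a_n$, an OAT is an ordered binary tree with $n$ leaves that
minimizes $\sum_ia_id_i$, where $d_i$ is the depth of the $i$-th leaf. Applying
Theorem~\ref{thm:main} to this problem would leave a dependence on the weights. We instead use
the special form of its recurrence to apply Theorem~\ref{thm:sparse}.

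\begin{theorem}\label{thm:oat}
An OAT for $n$ arbitrary nonnegative real weights can be constructed in $\Ot(n)$ work and
$\polylog(n)$ span.
\end{theorem}

For sorted weights, some optimal prefix code is alphabetic, so the same bounds hold for Huffman
coding. We use the reduction of Larmore et al.~\cite{LPR93} as a black box, in the form described
in~\cite[Sec.~5.1 and App.~A]{DGS24}.

\begin{fact}[\cite{LPR93}]\label{fact:lpr}
An OAT can be constructed in $O(n\log^2n)$ work and $O(\log^3n)$ span, plus the cost of
$O(\log n)$ successive batches of LWS instances. The instances in a batch are independent and
have total size $O(n)$. Each instance comes from $m$ items with nonnegative weights, some of which
form disjoint (leaf, father) pairs. A set of items is \emph{closed} if it contains the father of
each leaf it contains. The minimum weight $S_x$ of a closed set of $x$ items is precomputed for
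$0\le x\le m$. The states are $0,\dots,m-1$, the cost is $w(j,i)=S_{2i-j}$, and transitions with
$2i-j>m$ are forbidden.
\end{fact}

It suffices to solve one such instance in $\Ot(m)$ work and polylogarithmic span. Set $S_x=0$ for
$x<0$, and $S_x=S_m+(x-m)K$ for $x>m$, where $K=mS_m+1$. Let $c_x=S_x-S_{x-2}$.

\begin{lemma}\label{lem:closed}
Both $S_x$ and $c_x$ are nondecreasing in $x$.
\end{lemma}
\begin{proof}
Every nonempty closed set has an item whose removal leaves it closed, so $S$ is nondecreasing. For
$2\le x<m$, take optimal closed sets $X$ and $Y$ of sizes $x-2$ and $x+1$. Regard each pair and
each unpaired item as a group. Some group has one or two more items in $Y$ than in $X$. Swapping
the parts of $X$ and $Y$ in this group gives closed sets of sizes $x-1$ and $x$. Hence
$S_{x-1}+S_x\le S_{x-2}+S_{x+1}$, that is, $c_x\le c_{x+1}$. The other values of $x$ follow from
the definition of the extension, under which $c_x=2K$ for $x\ge m+2$.
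\end{proof}

The path $0,1,\dots,i$ costs less than $K$ for $i<m$. So we may allow the forbidden transitions,
and define $D[i]$ by~\eqref{eq:lws} for all $i\ge0$. Let $s_i=D[i]-D[i-1]$, and let $i^*$ be the
largest best decision at $i$.

\subsection{Locating the Best Decisions}

In Huffman's algorithm, $s_i$ is the weight of the $i$-th internal node. Nodes of weight at most
$\tau$ are formed by pairing nodes of weight up to about $\tau/2$, so a counting error made at one
scale is halved at the next. We now prove this directly from the recurrence.

\begin{lemma}\label{lem:increments}
Let $i\ge1$, $j=i^*$, and $x=2i-j$. Then:
\begin{enumerate}
\item[(a)] $c_x\le s_i$ and $s_{i+1}\le c_{x+2}$;
\item[(b)] $s_{j-1}+s_j\le s_i$ if $j\ge2$, and $s_{i+1}\le s_{j+1}+s_{j+2}$ if $j\le i-2$;
\item[(c)] $0\le s_i\le s_{i+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $D[i]=D[j]+S_x$. For (a), use decision $j$ at states $i-1$ and $i+1$. If $j=i-1$, the
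first is not allowed, but then $s_i=S_x\ge c_x$. For (b), use decision $j-2$ at state $i-1$ and
decision $j+2$ at state $i+1$. Both transitions cost $S_x$.

We prove (c) by induction. First, $s_1=c_2\ge0$, and $s_2\ge c_3\ge c_2$ by (a). For $i\ge2$, let
$y=(i-1)^*$ and $y'=(i+1)^*$. If $y'\le y+2$, then (a) gives
$s_i\le c_{2i-y}\le c_{2i+2-y'}\le s_{i+1}$. Otherwise $y+3\le y'\le i$. Then (b) and the
induction hypothesis give $s_i\le s_{y+1}+s_{y+2}\le s_{y'-1}+s_{y'}\le s_{i+1}$.
\end{proof}

For $0\le\tau<2K$, let $F(\tau)=|\{i\ge1:s_i\le\tau\}|$ and $C(\tau)=|\{x\ge1:c_x\le\tau\}|$.
Since $s_i\ge c_{i+1}$ by (a), we have $F(\tau)\le C(\tau)\le m+1$. Define
\[
F'(\tau)=\sum_{r=0}^{\rho-1}\frac{C(\tau/2^r)}{2^{r+1}},\qquad\text{where }
\rho=\lceil\log_2(m+1)\rceil.
\]
This function is nondecreasing, and can be evaluated by $\rho$ binary searches without knowing
$D$.

\begin{lemma}\label{lem:count}
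For $0\le\tau<2K$, we have $|F(\tau)-F'(\tau)|\le3$.
\end{lemma}
\begin{proof}
We show that $|2F(\tau)-C(\tau)-F(\tau/2)|\le2$. Unrolling this $\rho$ times leaves an error of at
most $2$ and a remainder $F(\tau/2^\rho)/2^\rho\le1$, which proves the lemma.

Let $i=F(\tau)$. If $i=0$, then $\tau<s_1=c_2$, so $C(\tau)\le1$ and $F(\tau/2)=0$. Otherwise let
$j=i^*$ and $x=2i-j$. We have $s_i\le\tau<s_{i+1}$, so Lemma~\ref{lem:increments}(a) gives
$x\le C(\tau)\le x+1$. It remains to show $j-1\le F(\tau/2)\le j+1$. The first inequality is
trivial if $j\le1$, and otherwise follows from $2s_{j-1}\le s_i\le\tau$. The second is trivial if
$j=i-1$, and otherwise follows from $2s_{j+2}\ge s_{i+1}>\tau$.
\end{proof}

For $1\le i<m$ and $0\le j<i$, let $\varphi_i(j)=F'(c_{2i-j}/2)-j$. Increasing $j$ by one
decreases $\varphi_i(j)$ by at least one. Let $y_i$ be the number of $j\in[0,i-1]$ with
$\varphi_i(j)>0$. Each $y_i$ is found by binary search, and $y_i\le y_{i+1}$ because
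$\varphi_{i+1}(j)\ge\varphi_i(j)$.

\begin{lemma}\label{lem:band}
For $1\le i<m$, we have $|y_i-i^*|\le4$.
\end{lemma}
\begin{proof}
Let $j=i^*$ and $x=2i-j$. If $j\ge i-4$, then $y_i\le i\le j+4$. Otherwise, decision $j+2$ is
strictly worse than $j$, so $s_{j+1}+s_{j+2}>c_x$. Then $F(c_x/2)\le j+1$, and so
$\varphi_i(j)\le4$. Thus $\varphi_i(j+4)\le0$ and $y_i\le j+4$.

If $j\le4$, then $y_i\ge j-4$. Otherwise, decision $j-2$ is no better than $j$, so
$s_{j-1}+s_j\le c_{x+2}$. Then $F(c_{x+2}/2)\ge j-1$, and so $\varphi_i(j-2)\ge-2$. Thus
$\varphi_i(j-5)>0$ and $y_i\ge j-4$.
\end{proof}

\subsection{Sparsifying the Core}

Let $A(j,i)=S_{2i-j}$ for $0\le j<m$ and $1\le i<m$. Its slopes are
$\partial_iA(j)=c_{2i+2-j}$. We freeze each slope outside the range where the best decisions can
lie. For $1\le i\le m-2$, let
\[
\partial_iA'(j)=c_{2i+2-j'},\qquad\text{where $j'$ is the point of $[y_i-4,\ y_{i+1}+4]$ nearest
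to $j$.}
\]
For a fixed row $j$, call $i$ \emph{low} if $y_{i+1}+4<j$, and \emph{high} if $y_i-4>j$. The low
indices form a prefix and the high indices form a disjoint suffix. Let $z(j)$ be one plus the
number of low indices, and complete the definition of $A'$ by $A'(j,z(j))=A(j,z(j))$.

The slopes of $A'$ are nonincreasing and have at most $\sum_i(y_{i+1}-y_i+8)\le9m$ steps in
total. So $A'$ is Monge, $\delta(A')\le9m$, and Lemma~\ref{lem:table}(b) builds a table for it.

\begin{lemma}\label{lem:freeze}
The LWS instance with cost $A'$ has the same values $D[0],\dots,D[m-1]$.
\end{lemma}
\begin{proof}
Fix $j$, and let $z'$ be the first high index, or $m-1$ if there is none. Indices in $[z(j),z')$
are neither low nor high, so $A'(j,i)=A(j,i)$ for $z(j)\le i\le z'$. If $j=i^*$, then by
Lemma~\ref{lem:band} no index at least $i$ is low and no index below $i$ is high. Hence
$A'(i^*,i)=A(i^*,i)$.

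It remains to show that $r(i)=D[j]+A'(j,i)-D[i]$ is nonnegative for all $i$. For
$z(j)\le i\le z'$, this follows from~\eqref{eq:lws} when $j<i$, and from $D[j]\ge D[i]$ and
$A\ge0$ when $j\ge i$. Outside this range we use $r(i+1)-r(i)=c_{2i+2-j'}-s_{i+1}$. If $i$ is
high, then $j'=y_i-4\le i^*$, so this difference is nonnegative by
Lemma~\ref{lem:increments}(a). If $i$ is low, then $j'=y_{i+1}+4\ge(i+1)^*$, so it is nonpositive
by the same lemma applied to $i+1$. Thus $r$ does not decrease as we move away from $[z(j),z']$.
\end{proof}

We can now prove Theorem~\ref{thm:oat}. For each instance in Fact~\ref{fact:lpr}, we compute all
$y_i$ in parallel, build $A'$, and obtain $D$ from Theorem~\ref{thm:sparse}. We then recover best
decisions for the original cost as the topmost column minima of $D[j]+A(j,i)$. This takes $\Ot(m)$
work and polylogarithmic span, and there are $O(\log n)$ batches.\qed

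\section{Lower Bounds}\label{sec:lb}

We now show that the assumptions of Theorem~\ref{thm:main} are needed. Consider randomized
algorithms that access $w$ (and $f$) by \emp{queries}, grouped in \emp{rounds}. The queries of a
round may depend on all answers from earlier rounds, and all other computation is free. An
algorithm with work $Q$ and span $R$ yields one with at most $Q$ queries and $R$ rounds. We require
it to output $D[n]$ with probability at least $2/3$.

For GLWS, standard pointer chasing~\cite{NW93} shows that the span of the Cordon Algorithm is
optimal up to logarithmic factors.

\begin{theorem}\label{thm:glws}
Let $n\ge2$ and $1\le k\le n$. Any algorithm for convex GLWS with at most $n^2$ queries needs $k$
rounds, even on instances with $O(\log n)$-bit integers whose longest chain of best decisions has
length $k$.
\end{theorem}
\begin{proof}
Let $w(j,i)=n^4(\min\{i,k\}-\min\{j,k\}-1)^2$, which is convex. Let the values $f(x,j)$ be
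independent uniform integers in $[0,n^4)$. Then $D[i]=f(D[i-1],i-1)$ for $1\le i\le k$, and
$D[n]=D[k]$.

We can generate $f$ by drawing a uniform table and independent uniform values $D[1],\dots,D[k]$,
and then overwriting $f(D[j],j)$ with $D[j+1]$ for $j<k$. Consider the run in which round $r$ sees
only the overwritten entries with $j<r$. It equals the real run unless some round $r$ queries
$(D[j],j)$ with $r\le j<k$. The queries of round $r$ are independent of such a $D[j]$, so this
happens with probability at most $n^2/n^4$. After $k-1$ rounds the output of this run is
independent of $D[k]$. The success probability is thus at most $(n^2+1)/n^4<2/3$.
\end{proof}

For LWS there is no function $f$ to chase, and Theorem~\ref{thm:main} shows that hard instances
need costs on many scales. We first define a game in which each discovery reveals where to look
for the next one. We then encode the game in a convex cost function. Throughout, $a\ge1$ and
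$H\ge7a$ are integers, and
\[
L=7a,\qquad\gamma=10^H(9H)^{2a},\qquad\beta=\gamma^2,\qquad P=\gamma^3.
\]

\subsection{A Search Game}

A \emp{game} is a fixed set of \emp{cells} with some hidden random choices, which select one cell
as its \emp{key}. We build games from a single cell, which is its own key, by two operations. All
copies and choices are independent.
\begin{itemize}
\item The \emp{haystack} $\Hay(G,m)$ consists of $m$ copies of $G$. A uniformly random copy is
\emph{true}, and its key is the key of the haystack.
\item The \emp{lock} $\Lock(A,B)$ consists of one copy of $A$, called its \emp{clue}, and copies
$B_{x,\sigma}$ of $B$ for $0\le x<P$ and $0\le\sigma<\beta$. A \emp{lane} $x$ and a \emp{shift}
$\theta$ are chosen uniformly from these ranges. The clue and $B_{x,\theta}$ are \emph{true}, and
the key of $B_{x,\theta}$ is the key of the lock.
\end{itemize}
A nested part or cell is true if it is reached from the whole game through true parts only.

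A query to a cell returns what the cell \emp{shows}. For every lock, true or not, the key of its
clue shows its shift. The key of the whole game shows an answer $z$. All other cells are blank. A
lock never inherits the key of its clue, so a cell shows at most one value, and its position
determines what that value refers to. In the \emp{blank version} of a game, the key of the whole
game is blank too.

Let $G_0$ be a single cell. For $1\le j\le a$, define
\[
G_{j,0}=G_{j-1},\qquad
G_{j,h}=\Lock\bigl(\Hay(G_{j-1},P^{h-1}),\,G_{j,h-1}\bigr)\quad(1\le h\le H),\qquad
G_j=G_{j,H}.
\]
A copy $I$ of $G_j$ contains a chain of nested true locks, which we number $0,\dots,H-1$ from the
outside. For $i<H$, \emp{block} $i$ of $I$ is the true copy of $G_{j-1}$ in the clue of lock $i$,
so its key shows the shift of lock $i$. Block $H$ is the true copy of $G_{j,0}$ in lock $H-1$, and
its key is the key of $I$. The \emp{stages} are the whole game $G_a$, its blocks, their blocks,
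and so on down to single cells. The true cells are thus indexed by tuples
$(i_a,\dots,i_1)\in[0,H]^a$ of block numbers.

We first show that an algorithm is unlikely to skip $L$ consecutive blocks.

\begin{lemma}\label{lem:skip}
Suppose an algorithm makes at most $Q=\frac12\gamma^a(10P)^{aH}$ queries to $G_a$. With probability
at least $3/4$, the following holds for every stage $I$, every $i\ge L$, and every true cell
$\kappa$ in block $i$ of $I$. If $\kappa$ is queried, then some strictly earlier round queries
the key of a stage containing $\kappa$, or the key of one of the blocks $i-L,\dots,i-1$ of $I$.
\end{lemma}
\begin{proof}
Fix the tuple of $\kappa$ and the index $j$ for which $I$ is a copy of $G_j$. There are at most
$a(H+1)^a\le(9H)^a$ such choices. Let $\mathcal F$ be the set of keys named in the lemma, and call
locks $i-L,\dots,i-1$ of $I$ the \emph{guards}.

Consider a part $u$ on the path from the whole game to $\kappa$. The key of $u$ belongs to
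$\mathcal F$. Both $\kappa$ and the cells of $\mathcal F$ inside $u$ are determined by the random
choices within $u$. Let $p(u,q)$ be the maximum, over algorithms making at most $q$ queries to the
blank version of $u$, of the probability that $\kappa$ is queried with no cell of $\mathcal F$
inside $u$ queried in an earlier round. Blanking a cell of $\mathcal F$ does not affect this event,
because it changes no query up to and including the first round that touches $\mathcal F$. In
particular, the failure probability for our fixed choice is at most $p(G_a,Q)$.

We descend from $u$ to a smaller part $u'$ in one of three ways.
\begin{enumerate}
\item \emph{$u'$ is the clue of the lock $u$.} Blank the key of $u'$. The rest of $u$ is then
independent of $u'$ and can be simulated, so $p(u,q)\le p(u',q)$.
\item \emph{$u$ is a guard and $u'$ is its true copy of $B$.} Blank the key of the clue of $u$,
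which is in $\mathcal F$. Now nothing shown depends on the lane or the shift of $u$. So $u'$ is
uniform among $m=P\beta$ copies, independently of everything shown.
\item \emph{$u'$ is the true copy in a haystack with $m$ copies, or is reached by passing to the
true copy of $B$ in $d$ consecutive locks that are not guards.} In the second case, condition on
all shifts and let $m=P^d$. The remaining choices in these steps affect only the location of the
key of $u$, which is blank. So again $u'$ is uniform among $m$ copies, independently of everything
shown.
\end{enumerate}
In cases 2 and 3, Markov's inequality shows that more than $\gamma q/m$ queries fall in $u'$ with
probability at most $1/\gamma$. Given the blank version of $u'$, we can place it at a random
location, simulate everything else, and stop if this budget would be exceeded. Hence
\[
p(u,q)\le1/\gamma+p(u',\gamma q/m).
\]

The descent to $\kappa$ uses case 2 exactly $L$ times. It uses case 3 at most $2a$ times, once for
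locks and once for a haystack in each stage. Passing from a stage to block $i'<H$ crosses $i'$
locks and a haystack with $P^{H-i'-1}$ copies, and passing to block $H$ crosses $H$ locks. So the
product of all the values $m$ is at least $P^{a(H-1)}\beta^L$. The budget at the single cell
$\kappa$ is therefore at most
\[
\frac{Q\,\gamma^{2a+L}}{P^{a(H-1)}\beta^L}=\tfrac12\,10^{aH}\gamma^{6a-L}
=\tfrac12\,(10^H/\gamma)^a<1.
\]
This allows no query, so $p(G_a,Q)\le(2a+L)/\gamma=9a/\gamma$. Finally,
$9a(9H)^a/\gamma\le1/4$, and a union bound completes the proof.
\end{proof}

\begin{lemma}\label{lem:rounds}
Let $b=\lfloor H/L\rfloor$. If the conclusion of Lemma~\ref{lem:skip} holds, then the key of $G_a$
is not queried in the first $b^a$ rounds.
\end{lemma}
\begin{proof}
We prove the following by induction on $j$. Let the stage $I$ be a copy of $G_j$ whose key is
first queried in round $r$, and suppose that no key of a stage containing $I$ is queried before
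round $r$. Then a true cell of $I$ is queried by round $r-T_j$, where $T_0=0$ and
$T_j=b(T_{j-1}+1)$. Since $T_a\ge b^a$, the lemma follows. The case $j=0$ is trivial.

For $j\ge1$, let $\sigma_i$ be the first round that queries the key of a block of $I$ numbered at
least $i$. Let $\tau_i$ be the first round that queries any true cell of such a block. Then
$\tau_i\le\sigma_i\le\sigma_H=r$. Applying the induction hypothesis to a block that defines
$\sigma_i$ gives $\tau_i\le\sigma_i-T_{j-1}$.

Let $i\ge L$, and let $\kappa$ be a cell that defines $\tau_i$. No key of a stage containing
$\kappa$ is queried before round $\tau_i$. For stages inside the block of $\kappa$, this holds by
the definition of $\tau_i$, and for the others it holds because $\tau_i\le r$. By
Lemma~\ref{lem:skip}, we must have $\sigma_{i-L}<\tau_i$. Therefore
$\sigma_{i-L}\le\sigma_i-T_{j-1}-1$. Iterating from $i=H$ gives $\sigma_{H-bL}\le r-T_j$.
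\end{proof}

\subsection{Encoding the Game in a Convex Cost}

The following lemma assembles unrelated Monge matrices into a single one.

\begin{lemma}\label{lem:blocks}
Index rows by pairs $(x,i)$ and columns by pairs $(y,j)$ in lexicographic order. Here $x$ and $y$
each range over consecutive integers, and for each of them the second coordinate ranges over a
nonempty initial segment of $\{0,\dots,N-1\}$. Let $S_{x,y}$ be Monge matrices with entries of
magnitude at most $U$, and let $\mu=4U$ and $\lambda=6NU$. Then the matrix
\begin{equation}\label{eq:blocks}
M\bigl((x,i),(y,j)\bigr)=\lambda(y-x)^2+\mu(y-x)(j-i)+S_{x,y}(i,j)
\end{equation}
is Monge.
\end{lemma}
\begin{proof}
Let $(\Delta x,\Delta i)$ be the difference between two adjacent rows. It is either $(0,1)$, or
has $\Delta x=1$ and $\Delta i>-N$. The same holds for adjacent columns. The first two terms
of~\eqref{eq:blocks} contribute $2\lambda\Delta x\Delta y+\mu(\Delta i\Delta y+\Delta x\Delta j)$
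to the density. If $\Delta x=\Delta y=0$, this is zero and the density is that of $S_{x,y}$.
Otherwise it is at least $\min\{\mu,2\lambda-2\mu N\}=4U$, while the third term contributes at
least $-4U$.
\end{proof}

Fix a \emp{shape}, that is, a sequence of $k+1$ layer sizes that starts and ends with $1$ and sums
to $N$. A \emp{bundle} with $t$ lanes replaces each layer by $t$ copies of it, numbered
$0,\dots,t-1$. Its $\ell$-th matrix is given by~\eqref{eq:blocks}, with some blocks
$S^\ell_{x,y}$. A path that visits lanes $x_0,\dots,x_k$ is \emp{$\theta$-straight} if
$x_\ell=x_0+\ell\theta$ for all $\ell$.

\begin{lemma}\label{lem:bundle}
For any integer $\theta$, write the length of a path through a bundle as
$2\lambda\theta(x_k-x_0)-\lambda k\theta^2+e$. If the path is $\theta$-straight, then $e$ is the
sum of its $S$-entries, and so $e\le kU$. Otherwise $e\ge kU$.
\end{lemma}
\begin{proof}
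Let the path visit $(x_\ell,i_\ell)$, and let $\epsilon_\ell=x_\ell-x_{\ell-1}-\theta$. Since
$i_0=i_k=0$, expanding~\eqref{eq:blocks} shows that $e$ is the sum of the $S$-entries plus
$\sum_\ell\bigl(\lambda\epsilon_\ell^2+\mu\epsilon_\ell(i_\ell-i_{\ell-1})\bigr)$. Each term with
$\epsilon_\ell\ne0$ is at least $\lambda-\mu N=2NU\ge2kU$.
\end{proof}

In particular, suppose we put graphs of the same shape on the diagonal blocks $S^\ell_{x,x}$ and
zeros elsewhere. By Lemma~\ref{lem:bundle} with $\theta=0$, a shortest path through the bundle
that starts or ends in a given lane can be taken to stay in that lane. We call this a
\emp{diagonal bundle}.

\begin{lemma}\label{lem:embed}
There is an $n$ with $P^{aH}\le n+1\le2(10P)^{aH}$ for which the following holds. Each outcome of
$G_a$ with answer $z\in\{1,2\}$ defines a convex LWS instance with $D[n]=-z$ and integer costs of
$O((H+1)^a\log n)$ bits. Each cost $w(j,i)$ is a fixed function of what one fixed cell shows.
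\end{lemma}
\begin{proof}
Let $Z=5\gamma^5$. For each game $G$ in the construction, each outcome, and each integer
$z\in[0,Z]$, we build a layered Monge graph $\Gamma(G,z)$ with one source and one sink at distance
$-z$. Its shape, and a bound $U(G)$ on the magnitude of its lengths, depend only on $G$. Each
length is a fixed function of what one cell shows, where the key shows $z$, or is blank if $z=0$.
We check below that each graph has at most $\gamma$ matrices.

\emph{Cells and haystacks.} A single cell is one edge of length $-z$. For $\Hay(G,m)$, take the
diagonal bundle of the $m$ copies, using $z$ in the true copy and $0$ in the others. Attach a
source and a sink by edges of length $0$.

\emph{Locks.} Consider $\Lock(A,B)$ with shift $\theta$, and suppose the graphs of $B$ have $k$
matrices. We concatenate three bundles with $t=2P$ lanes, identifying their boundary layers.

The middle bundle has the shape of $B$. Let $\lambda$ be its parameter in~\eqref{eq:blocks}. For
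$0\le x<P$ and $0\le\sigma<\beta$, we place the graph of $B_{x,\sigma}$ along the
$\sigma$-straight line from lane $x$. That is, its $\ell$-th matrix is the block
$S^\ell_{x+(\ell-1)\sigma,\,x+\ell\sigma}$. We use $z$ in the true copy and $0$ in the others. The
lines fit because $k\beta\le P$, and different copies use different blocks. All remaining blocks
are zero.

The left and right bundles are diagonal. Lane $x$ of the left bundle holds
$\Gamma(A,\,Z-2\theta x-k\theta^2)$, and lane $x$ of the right bundle holds $\Gamma(A,\,2\theta x)$.
In both cases all lengths are multiplied by $\lambda$, and all lanes use the same outcome of the
clue. The arguments lie in $[0,Z]$ because $2\beta t+\gamma\beta^2=Z$. They affect only the edges
of the key of the clue, and that cell shows $\theta$. Attach the source by edges of length
$\lambda Z$ and the sink by edges of length $0$.

The distance from the source to lane $x_0$ at the start of the middle bundle is
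$\lambda(2\theta x_0+k\theta^2)$. The distance from lane $x_k$ at its end to the sink is
$-2\lambda\theta x_k$. These cancel all terms of Lemma~\ref{lem:bundle} except $e$. The minimum of
$e$ is $-z$ along the true copy and $0$ along every other $\theta$-straight line, and $e>0$ for all
other paths. So the distance is $-z$.

\emph{Sizes.} Let $k_j$ and $N_j$ be the numbers of matrices and vertices for $G_j$. Then $k_0=1$
and $k_j=k_{j-1}+H(2k_{j-1}+6)\le9Hk_{j-1}$, so $k_a\le(9H)^a\le\gamma$. A haystack with $m$ copies
multiplies the number of vertices by at most $2m$. A lock has at most $2P(2N_A+N_B)$ vertices,
where $N_A$ and $N_B$ are the numbers for $A$ and $B$. By induction on $h$, the graph of $G_{j,h}$
has between $P^hN_{j-1}$ and $(10P)^hN_{j-1}$ vertices. Since $N_0=2$, the value $n=N_a-1$ is in
the stated range.

A bundle increases the bound on the lengths by a factor of $n^{O(1)}$. Hence
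$U(\Hay(G,m))\le n^{O(1)}U(G)$ and $U(\Lock(A,B))\le n^{O(1)}U(A)U(B)$. This gives
$\log U(G_j)\le(H+1)\log U(G_{j-1})+O(H\log n)$, and so $\log U(G_a)=O((H+1)^a\log n)$.

\emph{From layers to LWS.} Number the vertices of $\Gamma(G_a,z)$ layer by layer as $0,\dots,n$.
Define $w$ by~\eqref{eq:blocks} with $N=n+1$ and $U=U(G_a)$, where the tail is vertex $i$ of layer
$x$ and the head is vertex $j$ of layer $y+1$. Let $S_{x,x}$ be the matrix from layer $x$ to layer
$x+1$, and let all other blocks be zero. Then $w$ is convex by Lemma~\ref{lem:blocks}, and edges
between consecutive layers keep their lengths. Every other edge has length at least $2NU$, so any
path using one has positive length. Thus $D[n]=-z$.
\end{proof}

\subsection{Theoretical Analysis}

\begin{theorem}\label{thm:lb}
Let $a\ge1$, $H\ge7a$, and $\gamma=10^H(9H)^{2a}$. There are $n$ and $W$ with
$\log n=\Theta(aH\log\gamma)$ and $\log W=O((H+1)^a\log n)$ such that any algorithm for convex LWS
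with integer costs of magnitude at most $W$ needs more than $\gamma^an/4$ queries or more than
$\lfloor H/(7a)\rfloor^a$ rounds.
\end{theorem}
\begin{proof}
Use the instances of Lemma~\ref{lem:embed}, with $z$ uniform in $\{1,2\}$. One query to the game
simulates one query to $w$, and $\gamma^an/4\le\frac12\gamma^a(10P)^{aH}$. By
Lemmas~\ref{lem:skip} and~\ref{lem:rounds}, an algorithm within both bounds queries the key with
probability at most $1/4$. If it does not, its view is independent of $z$. So it succeeds with
probability at most $5/8<2/3$.
\end{proof}

\begin{corollary}\label{cor:lb}
The following hold for algorithms that access $w$ by queries.
\begin{enumerate}
\item[(a)] For infinitely many $n$, any algorithm for convex LWS with at most
$n\cdot2^{(\log n)^{2/3}}$ work has span $2^{\Omega((\log n/\log\log n)^{1/3})}$, even on integer
costs with $n^{o(1)}$ bits.
\item[(b)] For any $\varepsilon>0$, no algorithm for convex LWS with integer costs has
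$\Ot(n\,\polylog(W))$ work and $\Ot(\log^{1-\varepsilon}W)$ span.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), take $H=14a$ and let $a$ grow. Then $\log\gamma=\Theta(a\log a)$,
$\log n=\Theta(a^3\log a)$, and $\log W=2^{O(a\log a)}=n^{o(1)}$. For large $a$, we have
$\gamma^a/4=2^{\Theta(a^2\log a)}\ge2^{(\log n)^{2/3}}$. So more than $2^a$ rounds are needed.

For (b), suppose the span is $O(\log^cn\cdot\log^{1-\varepsilon}W)$, where we may assume
$\varepsilon<1$. Fix $a>(2c+2)/\varepsilon$ and let $H$ grow. Then $\log n=\Theta(H^2)$ and
$\log W=O(H^{a+2})$, while $\gamma\ge10^H$. So the work is eventually below $\gamma^an/4$, and
$\Omega(H^a)$ rounds are needed. But the span is $O(H^{2c+(1-\varepsilon)(a+2)})=o(H^a)$.
\end{proof}

\section{Conclusion and Future Work}

We showed that convex LWS has a nearly work-efficient algorithm with polylogarithmic span whenever
its costs have polylogarithmically many bits, and that OAT has one for all weights. Both results
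rest on a bound for the core of a long product of Monge matrices. Our lower bounds show that, in
the query model, neither arbitrary real costs nor the generalized recurrence admits such an
algorithm.

Several questions remain. First, we did not determine the optimal span for arbitrary real convex
costs under nearly linear work. It lies between the bound of Corollary~\ref{cor:lb}(a) and the
$O(k\log^2n)$ bound of~\cite{DGS24}, and we do not know whether $n^{o(1)}$ is achievable. Second,
our lower bounds do not apply to costs with known structure, as OAT illustrates, and other natural
costs may also allow weight-independent bounds. Finally, we have not optimized the logarithmic
factors or implemented the algorithms. For small $k$, the Cordon Algorithm remains the better
choice.

\end{document}
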